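# Structure and representability of the Picard functor without properness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field, and let $X$ be a separated $k$-scheme of finite type. We study the Picard functor $\mathbf{Pic}_X$, the étale sheaf associated to $B\mapsto\operatorname{Pic}(X\times_k\operatorname{Spec}B)$. For proper $X$ it is a group scheme, by the theorem of Murre [12] and Oort [13]. We determine its structure in general, and we find exactly when it is representable. The scheme $X$ may be singular and nonreduced, and $B$ ranges over all $k$-algebras.

The closest earlier results are these. Jaffe [8] analyzed the functor of units $B\mapsto(\Gamma(X)\otimes B)^*$, and used it to describe the line bundles killed by a square-zero nilimmersion. Rosengarten [17], extending work of Achet, showed that for regular $X$ over any field, the restriction of $\mathbf{Pic}_X$ to *smooth* test schemes is a quotient of a smooth group scheme by a lattice.

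Suppose that $k$ is perfect. Take the direct limit of the reduced Picard schemes of all compactifications $\bar X$ of $X$, and divide by the divisors at infinity. We obtain a sheaf $P$ and a restriction map $u:P\to\mathbf{Pic}_X$. Over the algebraic closure there are exact sequences
$$0\to\Lambda\to G\to P\to N\to0,\qquad 0\to U\to G\to S\to0.$$
Here $S$ is a semiabelian variety, $U$ is a direct limit of unipotent groups, $\Lambda$ is finitely generated, and $N$ is finitely generated up to $p$-torsion of bounded exponent (3.1).

Our first main theorem (4.4) computes the kernel and cokernel of $u$. In characteristic $p$, after fppf sheafification, both are formal groups. In characteristic zero they are governed by the linear map
$$\rho:\ \varinjlim H^1(\bar X,\mathcal O)\longrightarrow H^1(X,\mathcal O)$$
and by the vector space $Q=\varinjlim H^1_{\bar X-X}(\bar X,\mathcal O)$ of polar parts at infinity. There are exact sequences
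$$0\to\operatorname{Ker}(\rho)\otimes\operatorname{Nil}\to P\to\mathbf{Pic}_X\to C\to0,$$
$$0\to\operatorname{Coker}(\rho)\otimes\operatorname{Nil}\to C\to Q\otimes\Sigma\to0,$$
where $\operatorname{Nil}(B)$ is the nilradical of $B$, and $\Sigma(B)$ is the seminormalization of $B_{\rm red}$ modulo $B_{\rm red}$.

The second main theorem (5.2) is a necessary and sufficient cohomological condition, over any field, for $\mathbf{Pic}_X$ to be an algebraic space. In characteristic zero the condition is that $\Gamma(X)$ be integral over $k$ and that $\rho$ be an isomorphism of finite-dimensional spaces. In characteristic $p$, the map $\rho$ is replaced by its analogue in Witt vector cohomology. Finiteness of $H^0(X,\mathcal O)$ and $H^1(X,\mathcal O)$ does not suffice in general.

Here is the idea of the proofs. Locally on a weakly normal base, a family of line bundles on $X$ extends to a compactification *which does not vary in the family*. The extension is unique up to a divisor at infinity. This preparatory fact identifies $\mathbf{Pic}_X$ with $P$ on weakly normal rings. For a general ring, the obstruction to extending is then computed by coherent cohomology.

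Finally, Jaffe asked whether the kernel of the map on Picard groups induced by a nilimmersion is a sheaf. We show in (6.1) that the answer is no, over every field.

**Sources.** The groups $\Lambda$ and $S$ are modeled on Picard 1-motives [2], and our formal groups on those of Artin and Mazur [1]. The use of flattening in (2.2) follows an idea of Kerz and Strunk [9]. The role of seminormality goes back to Traverso and Swan [20]; it also appears in the study of extensions of $\mathbb G_a$ by $\mathbb G_m$ [15].

**Conventions.**

(a) Our functors commute with filtered colimits of algebras, so we test them on schemes of finite type. *Sheaf* means étale sheaf unless we say otherwise. An abelian group is identified with its constant sheaf.

(b) We write $k^a$ for an algebraic closure, $X_B$ for $X\times_k\operatorname{Spec}B$, and $\Gamma(X)$ for $\Gamma(X,\mathcal O_X)$. For a functor $M$, put $M_r(B)=M(B_{\rm red})$.

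(c) A reduced scheme is *weakly normal* if every finite birational universal homeomorphism onto it from a reduced scheme is an isomorphism. The weak normalization $B^w$ of $B_{\rm red}$ is finite over $B$ and commutes with étale base change. In characteristic zero it is the seminormalization, and $\Sigma(B)=B^w/B_{\rm red}$.

(d) A *formal group* is a commutative group functor whose underlying functor is a filtered colimit of finite local $k$-schemes. It may have infinite dimension.

## 2. Extending line bundles to a compactification

In this section $k$ is perfect.

**Definition.** A *compactification* of $X$ is a schematically dense open immersion $j:X\to\bar X$ into a proper $k$-scheme. To *refine* $\bar X$ is to replace it by a compactification which maps to it compatibly with $j$.

Compactifications exist by Nagata's theorem. They form a cofiltered system, in which the blowups of a fixed $\bar X$ with centers outside $X$ are cofinal ([14] 5.7.12). Multiplying an ideal by its conjugates shows that the compactifications defined over $k$ are cofinal among those of $X_{k^a}$.

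Let $\mathcal O^+$ be the integral closure of $\mathcal O_{\bar X}$ in $j_*\mathcal O_X$. It is the union of its finite subalgebras, and each of these defines a refinement.

**Definition.** A *divisor at infinity* is a pair $(M,s)$, where $M$ is a line bundle on a compactification of $X_{k^a}$ and $s$ is a trivialization of $M$ over $X_{k^a}$. Up to isomorphism and refinement, these form a discrete Galois module $D$. Put
$$P=P_X=\operatorname{Coker}\bigl[D\to\varinjlim(\mathbf{Pic}_{\bar X})_{\rm red}\bigr].$$

Restriction defines $u:P\to\mathbf{Pic}_X$. These constructions are functorial in $X$, as one sees by taking closures of graphs.

**Lemma 2.1.** *Let $k=k^a$, let $R$ be reduced and connected, and let $r\in R(k)$. Let $M$ be a line bundle on $\bar X\times R$, and let $s$ trivialize it over $X\times R$. After refining $\bar X$, the pair $(M,s)$ is isomorphic to the pullback of its restriction to $\bar X\times r$.*

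*Proof.* Dividing by that pullback, we may assume that $s$ generates $M$ on $\bar X\times r$. We must show that it generates $M$ after a refinement.

Let $Y$ be the normalization of $\bar X_{\rm red}$. Let $V$ be its local ring at a point of codimension one, with uniformizer $\pi$. For each irreducible component $R_i$ of $R$, both $\operatorname{Spec}V\times R_i$ and the divisor of $\pi$ on it are integral. Since $s$ is a generator where $\pi\ne0$, there is an integer $n_i$ such that $\pi^{-n_i}s$ is a generator on all of $\operatorname{Spec}V\times R_i$. Restriction to points of $R_i\cap R_{i'}$ shows that the $n_i$ are equal, and restriction to $r$ shows that they vanish.

Let $R^\circ$ be the smooth locus of $R$. As $Y\times R^\circ$ is normal, $s$ is a generator there. Use local trivializations of $M$ to regard $s$ as a function. Since $Y\to\bar X$ is finite and surjective, $s$ and $s^{-1}$ are integral over $\mathcal O_{\bar X\times R^\circ}$. Integral closure commutes with smooth base change, so their images in $(j_*\mathcal O_X/\mathcal O^+)\boxtimes\mathcal O_R$ vanish over $R^\circ$. This sheaf is flat over the reduced scheme $R$, so the images vanish everywhere.

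Thus $s^{\pm1}$ lie in $\mathcal A\boxtimes\mathcal O_R$ for a finite subalgebra $\mathcal A\subset\mathcal O^+$, which gives the required refinement. ∎

**Lemma 2.2.** *If $T$ is smooth, every line bundle $L$ on $X\times T$ extends to $\bar X\times T$ for some $\bar X$.*

*Proof.* Extend $L$ to a coherent sheaf $\mathcal F$ on $\bar X\times T$. By ([14] 5.2.2), after a blowup of $\bar X$ outside $X$ and a strict transform, $\mathcal F$ is flat over $\bar X$. The fibers of $\bar X\times T\to\bar X$ are regular. Hence a high syzygy of $\mathcal F$ is flat over $\bar X$ and locally free on the fibers, so it is locally free. Thus $\mathcal F$ is perfect, and its determinant [10] extends $L$. ∎

**Proposition 2.3.** *The map $P(T)\to\mathbf{Pic}_X(T)$ is injective if $T$ is reduced, and bijective if $T$ is weakly normal.*

*Proof.* The assertions are étale local, so we may assume that $k=k^a$. Injectivity follows from (2.1). Now let $T$ be affine and weakly normal, let $L$ be a line bundle on $X\times T$, and let $t\in T(k)$. We extend $L$ over an étale neighborhood of $t$.

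**[1]** Apply ([5] 4.1) to each component of $T$. This gives a proper, surjective, generically étale map $g:T'\to T$ with $T'$ smooth. Put $R=(T'\times_TT')_{\rm red}$.

The equalizer of the direct images of $\mathcal O_{T'}\rightrightarrows\mathcal O_R$ is a finite reduced $\mathcal O_T$-algebra. It is radicial over $T$, and it is birational because $g$ is generically étale. So it equals $\mathcal O_T$. Since $g$ is also a topological quotient map, a morphism from $T'$ to a scheme descends to $T$ whenever its two pullbacks to $R$ agree. By flat base change, the same holds for sections over $X\times T'$ of a line bundle coming from $X\times T$.

**[2]** Using the Stein factorization of $g$, replace $T$ by an étale neighborhood of $t$ such that each connected component $T'_i$ of $T'$ has a connected fiber $F_i$ over $t$. Give $F_i$ its reduced structure. By (2.2), extend $g^*L$ to $\bar L'$ on $\bar X\times T'$, and extend $L_t$ to $\bar L_0$ on $\bar X$.

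By (2.1), these extensions differ over $F_i$ by an element of $D$. Twist $\bar L'$ over each $T_i'$ so that they agree. By (2.1) again, the two pullbacks of $\bar L'$ to $R$ differ on each connected component of $R$ by an element of $D$. This element is zero if the component has a point over $t$. Remove from $T$ the images of the other components. After a refinement, the canonical identification of the two pullbacks over $X\times R$ extends to $\bar X\times R$.

**[3]** Choose a finite subscheme $Z\subset X$ such that $\Gamma(\bar X)\to\Gamma(Z)$ is injective. Shrink $T$ and trivialize $L$ on $Z\times T$. Families of line bundles on $\bar X$ trivialized along $Z$ have no nontrivial automorphisms. They are represented by a scheme $H$, a torsor over $\mathbf{Pic}_{\bar X}$ under the affine group $\Gamma(Z)^*/\Gamma(\bar X)^*$ (cf. [3] §8.1).

The map $T'\to H$ given by $\bar L'$ descends to $T$ by the first two steps. It yields a line bundle $\bar L$ on $\bar X\times T$ and a unique isomorphism $g^*\bar L\cong\bar L'$ respecting the trivializations. By uniqueness, the two pullbacks of this isomorphism to $R$ agree. Its restriction to $X\times T'$ therefore descends to an isomorphism $\bar L|_{X\times T}\cong L$. ∎

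## 3. Finiteness properties of $P$

In this section $k=k^a$. Put $G_{\bar X}=(\mathbf{Pic}^0_{\bar X})_{\rm red}$. Let $U_{\bar X}$ be its largest smooth connected unipotent subgroup, so that $S_{\bar X}=G_{\bar X}/U_{\bar X}$ is semiabelian. Let $G,U,S$ be the direct limits over $\bar X$. The kernel $\Lambda$ and the cokernel $N$ of $G\to P$ are constant sheaves. We add a subscript when $X$ varies.

**Definition.** In characteristic zero, an abelian group $A$ is *small* if it is finitely generated. In characteristic $p$, it is *small* if $p^eA$ is finitely generated for some $e$.

Smallness passes to subgroups, quotients and extensions.

**Proposition 3.1.**

(a) *$\Lambda$ is finitely generated.*

(b) *$S$ is a semiabelian variety. In characteristic zero, $U\cong V\otimes\mathbb G_a$ for a vector space $V$. In characteristic $p$, $U$ is killed by a power of $p$.*

(c) *$N$ is small.*

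*Proof.* **(a):** Let $D^0\subset D$ be the preimage of $G(k)$. It maps onto $\Lambda$. Fix a compactification, and let $Y_0$ be the normalization of its reduction. An element $(M,s)$ of $D^0$ gives a numerically trivial Cartier divisor $\operatorname{div}(s)$ on a normal modification of $Y_0$. Push it forward to $Y_0$. This defines a homomorphism from $D^0$ to the finitely generated group of Weil divisors on $Y_0$ supported at infinity.

If the pushforward vanishes, then $\operatorname{div}(s)$ is exceptional and numerically trivial, so it is zero by the negativity lemma ([11] 3.39). Then $s^{\pm1}$ lie locally in $\mathcal O^+$, and $(M,s)=0$ in $D$. Hence $D^0$ is finitely generated.

**(b):** Call $\bar X$ *tight* if $\bar X_{\rm red}$ is integrally closed in $X_{\rm red}$. Tight compactifications are cofinal. Indeed, after blowing up the boundary, $j$ is affine. Then $\mathcal O^+$ maps onto the integral closure of $\mathcal O_{\bar X_{\rm red}}$ in $j_*\mathcal O_{X_{\rm red}}$, and so does some finite subalgebra. We use only tight compactifications in this part.

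If $\bar X_1$ refines $\bar X$, the direct image of $\mathcal O_{\bar X_{1,\rm red}}$ is $\mathcal O_{\bar X_{\rm red}}$. So the kernel $K$ of $G_{\bar X}\to G_{\bar X_1}$ lies in the kernel of $\mathbf{Pic}_{\bar X}\to\mathbf{Pic}_{\bar X_{\rm red}}$. In characteristic zero the latter is a vector group, and it follows that $S_{\bar X}\to S_{\bar X_1}$ is injective.

In characteristic $p$, let $X'$ be the seminormalization of $X_{\rm red}$. Choose powers $q_1,q_2$ of $p$ such that $\mathcal O_{X'}^{q_1}\subset\mathcal O_{X_{\rm red}}$ and such that the nilradical of $X$ has zero $q_2$-th power. Put $q=q_1q_2$. Then $q$ kills $K$.

The normalization $\bar X'$ of $\bar X$ in $X'$ is seminormal. Hence $\operatorname{Pic}(\bar X'\times\mathbb A^1)=\operatorname{Pic}(\bar X')$ by [20], and $U_{\bar X'}=0$. By tightness, the $q$-th power map of $\mathcal O^*_{\bar X}$ factors through $\mathcal O^*_{\bar X'}$. Thus $q$ kills $U_{\bar X}$, and $q^2$ kills the kernel of $S_{\bar X}\to S_{\bar X_1}$.

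In either characteristic, take a prime $\ell$ invertible in $k$. The group $\operatorname{Pic}(X)[\ell]$ is finite, being a quotient of $H^1_{\text{ét}}(X,\mu_\ell)$ ([7] 2.4). By (a), $G(k)[\ell]$ is finite. Each $G_{\bar X}(k)[\ell]$ embeds in it, so $\dim S_{\bar X}$ is bounded. Choose $\bar X$ for which this dimension is maximal. The maps $S_{\bar X}\to S_{\bar X_1}$ are then isogenies whose kernels lie in a fixed finite group scheme, so the system stabilizes. The assertions about $U$ are now clear.

**(c):** Work with sheaves on smooth $k$-schemes, where $P_X=\mathbf{Pic}_X$. For such a sheaf $M$, let $\pi_0M$ be the quotient of $M(k)$ by the differences $s(t)-s(t')$, with $s\in M(T)$ and $T$ smooth and connected. Then $\pi_0P=N$. The functor $\pi_0$ is right exact, because the images of two connected étale neighborhoods in $T$ always meet. Note also that subsheaves of constant sheaves are constant.

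**[1]** Suppose that $N_Y$ is small. Let $\psi:P_Y\to M$ be either a homomorphism to $M=V\otimes\mathbb G_a$, or a difference of two pullback maps to $M=P_E$. We claim that $\pi_0\operatorname{Ker}\psi$ is small.

In the first case put $G'=U'=M$ and $S'=\Lambda'=0$. In the second, let primes denote the groups attached to $E$. In both cases $\psi$ induces $\phi:G_Y\to G'$. Since $N_Y$ and $\Lambda'$ are small, it suffices to treat $\operatorname{Ker}\phi$. Let $H=\operatorname{Ker}(S_Y\to S')$, an algebraic group. The snake lemma gives
$$0\to\operatorname{Ker}(U_Y\to U')\to\operatorname{Ker}\phi\to H\xrightarrow{\ \delta\ }U'/\phi(U_Y).$$
In characteristic zero, the first term is a vector group and $\operatorname{Ker}\delta$ is an algebraic group. In characteristic $p$, some power $q$ of $p$ kills the first term and satisfies $qH\subset\operatorname{Ker}\delta$. The claim follows in both cases.

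**[2]** Suppose that $X$ is normal and connected. Choose an alteration $Y\to X$ with $Y$ open in a smooth projective variety $\bar Y$ [5]. Let $Y\to X'\to X$ be its Stein factorization. By the theorem on formal functions, a line bundle on $Y$ comes from $X'$ if and only if it is trivial on all infinitesimal closed fibers $Y_{x,n}$ of $Y\to X'$.

Let $H$ be the reduced intersection of the kernels of the maps $\mathbf{Pic}_{\bar Y}\to\mathbf{Pic}_{Y_{x,n}}$. It is a closed subgroup, and $H/H^0$ is finitely generated by the Néron–Severi theorem. Descent gives a surjection $H(k)\to\operatorname{Pic}(X')$. By the same criterion, the Poincaré bundle on $Y\times H^0$ descends to $X'\times H^0$. Hence $N_{X'}$ is finitely generated.

Since $X$ is normal, there is a norm map $P_{X'}\to P_X$ ([6] 6.5). So $\operatorname{Ker}(N_X\to N_{X'})$ is killed by the degree of $X'\to X$. For $m$ invertible in $k$, the group $G(k)$ is $m$-divisible, so $N_X[m]$ is a quotient of the finite group $\operatorname{Pic}(X)[m]$. Thus $N_X$ is small.

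**[3]** In general we induct on $\dim X$. If $X$ is reduced, let $Y$ be its normalization, and let $Z\subset X$ and $E\subset Y$ be the conductor subschemes. There is a Mayer–Vietoris sequence
$$\mathbf{Hom}(E,\mathbb G_m)\to P_X\to P_{Y\sqcup Z}\to P_E.$$
The group $\pi_0$ of the first term is a quotient of $\Gamma(E)^*/\bigcup\Gamma(\bar E)^*$, which embeds in $D^0_E$ and so is finitely generated. The first two steps now show that $N_X$ is small.

Finally, if $X_0\subset X$ is defined by a square-zero ideal $\mathcal N$, apply the first step to
$$H^1(X,\mathcal N)\otimes\mathbb G_a\to P_X\to P_{X_0}\to H^2(X,\mathcal N)\otimes\mathbb G_a.$$
Repeating this passes from $X_{\rm red}$ to $X$. ∎

## 4. Functorial structure of the Picard group

We now allow arbitrary test rings. The first two lemmas concern characteristic zero, and in them $k=k^a$.

**Lemma 4.1.** *For every $B$ there is a natural exact sequence*
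$$0\to H^1(X,\mathcal O)\otimes\operatorname{Nil}(B)\to\operatorname{Pic}(X_B)\to\operatorname{Pic}(X_{B_{\rm red}})\to0.$$

*Proof.* Put $B_0=B_{\rm red}$. The exponential identifies $\mathcal O_X\boxtimes\operatorname{Nil}(B)$ with the kernel of $\mathcal O^*_{X_B}\to\mathcal O^*_{X_{B_0}}$, and units of $\Gamma(X)\otimes B_0$ lift to $\Gamma(X)\otimes B$. So only surjectivity needs proof. The obstruction to lifting a given line bundle is a class $o(B)\in H^2(X,\mathcal O)\otimes\operatorname{Nil}(B)$, natural in the thickening $B\to B_0$.

Write $B_0=A/J$, with $A$ a polynomial ring. Every thickening receives a map from some $A/J^n$ over $B_0$, so it suffices to treat these rings. Applying a linear form on $H^2(X,\mathcal O)$ to the classes $o(A/J^n)$ gives an element $o\in J\hat A$, where $\hat A$ is the $J$-adic completion.

Let $\partial$ be a partial derivative. Both $a\mapsto a$ and $a\mapsto a+\epsilon\,\partial a$ are maps of thickenings $A/J^{n+1}\to(A/J^n)[\epsilon]/(\epsilon^2)$. Naturality gives $\partial o=0$. Hence the power series of $o$ at each closed point of $\operatorname{Spec}B_0$ is constant, and therefore zero. So $o=0$. ∎

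Next we recall a theorem of Roberts and Singh [16]. Let $A\subset A'$ be a subintegral extension of excellent $\mathbb Q$-algebras of finite dimension. Then $A'/A$ is isomorphic to the group of invertible $A$-submodules of $A'$, functorially in the extension. Consequently, for a finite subintegral extension $B\subset B'$ and a $k$-scheme $Y$ of finite type, there is a natural exact sequence of Zariski sheaves
$$1\to\mathcal O^*_{Y_B}\to\mathcal O^*_{Y_{B'}}\xrightarrow{\ \lambda\ }\mathcal O_Y\boxtimes(B'/B)\to0.\tag{$*$}$$
By functoriality applied to $\mathbb Q\subset\mathbb Q[\epsilon]/(\epsilon^2)$, we may rescale $\lambda$ so that $\lambda(1+x)=x$ whenever $x^2=0$.

**Lemma 4.2.** *Let $Y$ be proper. Let $B$ be the henselization of a reduced finitely generated algebra at a maximal ideal, and put $B'=B^w$. Then $\lambda:\operatorname{Pic}(Y_{B'})\to H^1(Y,\mathcal O)\otimes(B'/B)$ is surjective.*

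*Proof.* The extension is a finite tower of extensions obtained by adjoining an element whose square and cube lie in the preceding ring [20]. By naturality it suffices to treat one step: $B'=B+Bb\ne B$, with $b^2,b^3\in B$.

Put $\mathfrak c=b^2B'$, a proper ideal of both rings. The extension $B/\mathfrak c\subset B'/\mathfrak c$ has the same quotient $B'/B$. Represent a class in $H^1(Y,\mathcal O)$ by a cocycle $(w_{ij})$, and let $\beta\in B$. The cocycle $(1+w_{ij}\beta b)$ defines a line bundle on $Y_{B'/\mathfrak c}$ whose image under $\lambda$ is $w\otimes\beta b$. It lifts to $Y_{B'}$, because $\mathbf{Pic}_Y$ is smooth and $B'$ is strictly henselian. ∎

**Lemma 4.3.** *Over a perfect field of characteristic $p$, formal groups are closed under kernels, cokernels and filtered colimits in the category of abelian fppf sheaves.*

*Proof.* The functor $H\mapsto H^\vee=\mathbf{Hom}_{\rm gp}(H,\mathbb G_m)$ is an anti-equivalence from commutative unipotent affine group schemes, not necessarily of finite type, to formal groups ([4] Ch. II). It takes cokernels to kernels and filtered limits to colimits. It remains to show that $H^\vee\to K^\vee$ is an fppf epimorphism when $K\subset H$ is a closed subgroup.

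For $H$ of finite type this is Rosengarten's theorem that the fppf dual of a short exact sequence of affine commutative algebraic groups is exact ([18] Ch. 2). The general case follows, since a character of $K_B$ factors through the image of $K$ in a quotient of $H$ of finite type. ∎

Recall $\rho$ and $Q$ from the introduction. Local cohomology gives an exact sequence
$$0\to\varinjlim\Gamma(\bar X)\to\Gamma(X)\to Q\to\operatorname{Ker}\rho\to0.\tag{$\dagger$}$$
Its first term is the integral closure of $k$ in $\Gamma(X)$.

**Theorem 4.4.** *Let $X$ be a separated scheme of finite type over a perfect field $k$.*

(a) *If $k$ has characteristic zero, there are exact sequences of sheaves on all $k$-algebras*
$$0\to\operatorname{Ker}(\rho)\otimes\operatorname{Nil}\to P\xrightarrow{\ u\ }\mathbf{Pic}_X\to C\to0,$$
$$0\to\operatorname{Coker}(\rho)\otimes\operatorname{Nil}\to C\to Q\otimes\Sigma\to0.$$

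(b) *If $k$ has characteristic $p$, let $\mathbf{Pic}_X^{\#}$ be the fppf sheaf associated to $\mathbf{Pic}_X$. There is an exact sequence of fppf sheaves*
$$0\to\Phi'\to P\xrightarrow{\ u\ }\mathbf{Pic}^{\#}_X\to\Phi''\to0$$
*in which $\Phi'$ and $\Phi''$ are formal groups.*

**Remarks.**

(i) Take $X=\operatorname{Spec}A$ in (a). For every strictly henselian local $k$-algebra $B$ we obtain the Picard group of a tensor product:
$$0\to P(B_{\rm red})\to\operatorname{Pic}(A\otimes_kB)\to Q\otimes\Sigma(B)\to0.$$

(ii) The term involving $\Sigma$ cannot be omitted. For $X=\mathbb A^1$ it is the whole functor.

(iii) Over an imperfect field, (b) describes the functor after base change to the perfect closure.

*Proof of (4.4).* Write $M=\mathbf{Pic}_X$. Let $\hat M$ and $\hat G$ be the kernels of $M\to M_r$ and $P\to P_r$. Then $\hat G$ is the direct limit of the formal completions $\hat G_{\bar X}$. The map $P\to P_r$ is an epimorphism, by smoothness, and $P_r\to M_r$ is a monomorphism, by (2.3).

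**(a):** The maps to be constructed are canonical, so we may assume that $k=k^a$. Apply (4.1) to $X$ and to its compactifications. We see that $M\to M_r$ is an epimorphism and that $\hat G\to\hat M$ is $\rho\otimes\operatorname{Nil}$. By the snake lemma, it remains to construct an isomorphism $M_r/P_r\cong Q\otimes\Sigma$.

Let $B$ be reduced, and put $B'=B^w$. By $(*)$, a line bundle on $Y_B$ is the same as a line bundle $L'$ on $Y_{B'}$ together with a trivialization of the torsor $\lambda(L')$ under $\mathcal O_Y\boxtimes\Sigma(B)$.

Let $L$ be a line bundle on $X_B$. By (2.3), étale locally on $B$, the bundle $L_{B'}$ extends to some $\bar L'$ on $\bar X_{B'}$. Then $L$ trivializes $\lambda(\bar L')$ over $X_B$. A torsor with such a trivialization has a class in
$$H^1_{\bar X-X}(\bar X,\mathcal O)\otimes\Sigma(B).$$
Let $\theta(L)$ be the image of this class in $Q\otimes\Sigma(B)$.

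By (2.1), two choices of $\bar L'$ differ locally by an element of $D$. Such an element is defined over $k$, hence over $B$, so it contributes zero. Thus $\theta$ is a well-defined homomorphism of sheaves $M_r\to Q\otimes\Sigma$.

We have $\theta(L)=0$ exactly when the trivialization extends over $\bar X_B$ after a refinement. This happens exactly when $L$ locally extends to some $\bar X_B$. Hence $\operatorname{Ker}\theta=P_r$.

For surjectivity, represent an element of $Q\otimes\Sigma(B)$ by a torsor on $\bar X_B$ with a trivialization over $X_B$. By (4.2), étale locally on $B$ the torsor has the form $\lambda(\bar L')$. The trivialization descends $\bar L'|_{X_{B'}}$ to a line bundle $L$ on $X_B$, and $\theta(L)$ is the given element.

**(b):** Given $B$, choose generators $b_i$ of the $B$-algebra $B^w$. Choose a power $q$ of $p$ such that each $b_i^q$ is the image of some $c_i\in B$. The algebra $B_1=B[x_i]/(x_i^q-c_i)$ is finite and free over $B$. The surjection $B_1\to B^w$ is bijective on spectra, so $(B_1)_{\rm red}=B^w$. By (2.3), $P_r(B_1)=M_r(B_1)$.

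Hence $P_r^\#=M_r^\#$. It follows that $u:P\to M^\#$ has the same kernel and cokernel as
$$\hat G\longrightarrow\Phi:=\hat M^\#.$$
By (4.3), it suffices to show that $\Phi$ is a formal group.

Since units lift from $X_{B_{\rm red}}$ to $X_B$, the sheaf $\Phi$ is associated to
$$B\mapsto H^1\bigl(X_B,\,1+\mathcal O_X\boxtimes\operatorname{Nil}(B)\bigr).$$
The coefficient sheaf has a finite filtration with quasi-coherent quotients. So this group is computed by the Čech complex of a finite affine cover of $X$.

Each term of that complex is a functor $B\mapsto1+A\otimes\operatorname{Nil}(B)$, for a $k$-algebra $A$. As a functor of sets, it is the union of the infinitesimal neighborhoods of $0$ in the finite-dimensional subspaces of $A$. It is therefore a formal group, and by (4.3) so is $\Phi$. ∎

## 5. Representability of the Picard functor

**Definition.** For a $k$-scheme $Y$, put
$$H^1(Y,\mathbb W)=\varprojlim_nH^1\bigl(Y,\,1+t\,\mathcal O_Y[t]/(t^n)\bigr).$$

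This is the first cohomology of $Y$ with coefficients in the big Witt vectors. Its elements are the *formal curves* through the origin of $\mathbf{Pic}_Y$. These are the compatible classes of line bundles over the rings $k[t]/(t^n)$ which are trivial for $n=1$.

**Lemma 5.1.** *Let $M$ be an abelian fppf sheaf over $k$ which commutes with filtered colimits. If $M_{k^a}$ is an algebraic space, then so is $M$.*

*Proof.* The hypotheses give descent for $M$ along $B\to B\otimes k^a$. Consider the vanishing locus of a section of $M$ over an affine scheme $T$. Over $k^a$ it is a monomorphism to $T_{k^a}$, locally of finite type. It is therefore a scheme whose quasi-compact opens are quasi-affine. Descent is effective for such schemes ([19] 0APK), so the diagonal of $M$ is representable.

Each affine étale chart of $M_{k^a}$ is defined over a finite extension of $k$. These charts give an fppf cover of $M$ by a scheme, and ([19] 04S6) applies. ∎

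**Theorem 5.2.** *Let $X$ be a separated scheme of finite type over any field $k$. Then $\mathbf{Pic}_X$ is an algebraic space if and only if the following conditions hold:*

1. *$\Gamma(X)$ is integral over $k$;*
2. *$H^1(X,\mathcal O_X)$ is finite-dimensional;*
3. *the map $\varinjlim H^1(\bar X,\mathbb W)\to H^1(X_{k^a},\mathbb W)$ is bijective, where $\bar X$ runs over the compactifications of $X_{k^a}$.*

*In characteristic zero, given (2), condition (3) is equivalent to the bijectivity of $\rho$.*

In characteristic zero, the smooth compactifications of a smooth variety are cofinal, and they all have the same $H^1(\mathcal O)$. This gives:

**Corollary 5.3.** *Let $X$ be a dense open subset of a smooth complete variety $\bar X$ over an algebraically closed field $k$ of characteristic zero. Then $\mathbf{Pic}_X$ is an algebraic space if and only if $H^i(\bar X,\mathcal O)\to H^i(X,\mathcal O)$ is bijective for $i=0,1$.*

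**Remarks.** In the following examples $k=\mathbb C$ and $E$ is an elliptic curve.

(i) Blow up nine very general points of a smooth plane cubic, and remove its strict transform. No positive power of the normal bundle of that curve has any cohomology. So the corollary applies, and $\mathbf{Pic}_X$ is the constant group scheme $\mathbb Z^9$.

(ii) Let $X$ be the $\mathbb G_m$-torsor over $E$ given by a line bundle $L$ of degree zero and infinite order. Then $H^i(X,\mathcal O)=H^i(E,\mathcal O)$. Here $\mathbf{Pic}_X=\mathbf{Pic}_E/\mathbb ZL$ is an algebraic space but not a scheme.

(iii) Let $X$ be Serre's surface, a nontrivial $\mathbb G_a$-torsor over $E$. Then $\Gamma(X)=k$ and $H^1(X,\mathcal O)=0$, whereas $H^1(\bar X,\mathcal O)\ne0$. So (1) and (2) do not imply (3).

*Proof of (5.2).* Write $M=\mathbf{Pic}_X$. If (1) holds, the functor of units of $X$ is a filtered union of smooth affine groups, namely the unit groups of the finite subalgebras of $\Gamma(X)$. Its higher fppf cohomology then vanishes on strictly henselian rings. The Leray sequence shows that $M$ is an fppf sheaf. By (5.1), we may therefore assume throughout that $k=k^a$.

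In characteristic zero, given (2), the logarithm identifies the map in (3) with $\rho\otimes tk[[t]]$. This proves the last assertion.

**Necessity.** Suppose that $M$ is an algebraic space. It commutes with filtered colimits, so it is locally of finite type. Its tangent space is $H^1(X,\mathcal O)$, which gives (2).

Let $B$ be the henselization of $k[t^2,t^3]$ at the origin, and let $B'$ be its normalization. Lifting points to an étale chart shows that $M(B)\to M(B')$ is injective. Given $f\in\Gamma(X)$, glue the trivial bundles on $X_{B'}$ and $X$ along $X_{k[t]/(t^2)}$, using the unit $1+tf$. The resulting line bundle on $X_B$ is trivial over $B'$, hence trivial.

Therefore $1+tf$ lifts to a unit $v$ on $X_{B'}$. This unit is defined on $X\times R$ for a connected étale neighborhood $R$ of $0\in\mathbb A^1$. By (2.1), applied to $(\mathcal O,v)$, it extends to some $\bar X\times R$. Hence $f\in\Gamma(\bar X)$, which proves (1).

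The group space $M_{\rm red}$ is smooth. Every formal curve through the origin of $M$ factors through a fixed pointed étale chart $T\to M_{\rm red}$. By (2.3), after shrinking in the étale topology, this chart lifts to some $\mathbf{Pic}_{\bar X}$. Translating by an element of $D$, we may assume that the lift preserves the origin. So the map in (3) is surjective.

A formal curve in $\mathbf{Pic}_{\bar X}$ which vanishes in $M$ factors through a connected étale chart $T$ of the smooth group space $\operatorname{Ker}(\mathbf{Pic}_{\bar X}\to M)_{\rm red}$. By the injectivity in (2.3), the map $T\to\mathbf{Pic}_{\bar X}$ becomes constant after a refinement. So the map in (3) is injective.

**Sufficiency in characteristic zero.** By $(\dagger)$ we have $Q=0$, so $u$ is an isomorphism by (4.4a). The Lie algebra of $G$ is finite-dimensional, so $G$ is an algebraic group by (3.1b). Hence $M=P$ is a disjoint union of copies of the algebraic space $G/\Lambda$.

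**Sufficiency in characteristic $p$.** Let $\Phi\subset M$ be the formal group from the proof of (4.4b). On Artin local rings it agrees with $\hat M$, so by (2) it is the formal spectrum of a noetherian ring. By the structure theorem for such groups ([4] Ch. II), $\Phi_{\rm red}$ is a smooth formal subgroup and $\Phi/\Phi_{\rm red}$ is finite. Put $r=\dim\Phi_{\rm red}$.

**[1]** Choose formal curves whose tangent vectors form a basis of $\operatorname{Lie}\Phi_{\rm red}$. By (3), they lift to a single $G_{\bar X}$. Thus $\hat G_{\bar X}\to\Phi_{\rm red}$ is formally smooth, and its kernel $\Psi$ is smooth.

Choose formal curves $\gamma_i$ in $\Psi$ whose tangent vectors form a basis. Then $(t_i)\mapsto\sum\gamma_i(t_i)$ parametrizes $\Psi$. By (3), the $\gamma_i$ vanish on some refinement $\bar X_1$, so $\Psi$ maps to zero in $G_{\bar X_1}$. Let $H$ be the image of $G_{\bar X}$ in $G_{\bar X_1}$. The epimorphism $\hat G_{\bar X}\to\hat H$ factors through $\hat G_{\bar X}/\Psi=\Phi_{\rm red}$. It follows that $\hat H\to\Phi_{\rm red}$ is an isomorphism.

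**[2]** Let $\bar X_2$ be any further refinement. The map $H\to G_{\bar X_2}$ is injective on formal completions, so its kernel is finite. The first step, applied to $\bar X_2$, shows that the image of $G_{\bar X_2}$ on some later refinement has dimension $r$. That image is connected, so it equals the image of $H$. Therefore $H\to G$ is an fppf epimorphism.

**[3]** Let $K=\operatorname{Ker}(H\to M)$, and let $h\in K(B)$, with $\operatorname{Spec}B$ connected. By (2.3), the restriction of $h$ to $B_{\rm red}$ has constant image in some $G_{\bar X_2}$. As $H\to G_{\bar X_2}$ has finite kernel, this restriction is a constant $h_0\in K(k)$. Then $h-h_0$ lies in $\hat H(B)$, which embeds in $M(B)$. So $h=h_0$. Thus $K$ is constant, and $u(G)=H/K$ is an algebraic space.

By the proof of (4.4b), the kernel of $u$ lies in $\hat G$ and its cokernel is $\Phi/\Phi_{\rm red}$. So $M$ has a filtration with successive quotients $H/K$, $N$ and $\Phi/\Phi_{\rm red}$. An fppf torsor under a group algebraic space is an algebraic space ([19] 04SK). Hence $M$ is an algebraic space. ∎

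## 6. The kernel induced by a nilimmersion

Let $X_0\subset X$ be a nilimmersion, and put
$$F(B)=\operatorname{Ker}[\operatorname{Pic}(X_B)\to\operatorname{Pic}((X_0)_B)].$$
Assume that the irreducible components of $X_{\rm red}$ are geometrically integral and have rational points. The problem at the end of [8] asks whether $F$ is an fpqc sheaf. The lattice $\Lambda$ suggests an obstruction: a quotient of presheaves by a constant group can fail to glue around a loop.

**Proposition 6.1.** *Over every field there is such a nilimmersion, with square-zero ideal and with $X_0$ a smooth surface, for which $F$ is not a Zariski sheaf.*

*Proof.* Let $E$ be an elliptic curve, and let $(\omega_{ij})$ be a cocycle generating $H^1(E,\mathcal O)$. Let $X$ be the $\mathbb G_m$-torsor over $E_{k[\epsilon]/(\epsilon^2)}$ whose fiber coordinates satisfy $t_i=(1+\epsilon\omega_{ij})t_j$. Put $X_0=X_{\rm red}=E\times\mathbb G_m$.

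The ideal of $X_0$ is isomorphic to $\mathcal O_{X_0}$, and $H^1((X_0)_B,\mathcal O)=B[t^{\pm1}]\,\omega$. For a unit $v\in B[t^{\pm1}]^*$ we have $v(t_i)/v(t_j)=1+\epsilon\omega_{ij}\,tv'/v$. Hence
$$F(B)=B[t^{\pm1}]\big/\{\,tv'/v : v\in B[t^{\pm1}]^*\}.$$
For reduced $B$, the units are locally of the form $bt^n$. So the denominator consists of the locally constant functions with values in the image of $\mathbb Z\to k$.

Take $B=k[x,y]/(y(y-x^2+x))$, a line and a parabola meeting at two points. Its spectrum is covered by the connected open sets $x\ne0$ and $x\ne1$. On their intersection,
$$e=\frac{y}{x-1}-\frac yx$$
is a nontrivial idempotent. Thus the classes of $y/x$ in $F(B[1/x])$ and of $y/(x-1)$ in $F(B[1/(x-1)])$ agree on the intersection.

If they came from $F(B)$, there would be integers $n_1,n_2$ with $y/x+n_1=y/(x-1)+n_2$ on the intersection. Then $e$ would be constant, a contradiction. ∎

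This example also shows that the discrete group in ([8] Theorem 5.1) can be nonzero, which was left open there. If it were zero, $F$ would agree on reduced algebras with a sheaf.

**Problem.** Let $X$ be smooth over a field of characteristic $p$. Do conditions (1) and (2) of (5.2) imply condition (3)?
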